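\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\M}{\mathsf{M}_{0,n}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}^n(G)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Families of Galois covers via isotopies]
{A short construction of families of Galois covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

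\begin{abstract}
Ghigi and Tamborini attached to each topological type of Galois cover of
the line a directed collection of algebraic families over finite \'etale
covers of $\M$. We give a short proof of their theorem, based on the action
of isotopies of the sphere on covers and on Artin's cancellation argument
in a free group. Neither Teichm\"uller theory nor the theory of mapping
class groups is needed. Beyond textbook material, the only result quoted
is Riemann's existence theorem for algebraic varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the existence theorem for families of Galois
covers of the projective line.

Fix a finite group $G$ and an integer $n\geq 3$. A \emph{$G$-curve} will be
a smooth connected complex projective curve with a faithful action of $G$,
whose quotient is $\PP$ and whose quotient map has $n$ branch points. A
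\emph{topological equivalence} of $G$-curves is an orientation preserving
homeomorphism that is equivariant up to an automorphism of $G$. A
holomorphic one is called a \emph{$G$-isomorphism}. The classes under
topological equivalence are the \emph{topological types}.

Gonz\'alez-D\'iez and Harvey \cite{GH} used Teichm\"uller theory to place
the $G$-curves of one type in an algebraic family, in which each of them
occurs finitely many times. Ghigi and Tamborini \cite{GT} obtained such
families from covering theory. They showed that the base must in general be
a proper finite cover of $\M$, and that a type determines a directed
collection of families. Their theorem is the one we reprove.

\begin{say}
Here is the idea. If $u:C\to\PP$ is a cover and $h$ is an orientation
preserving homeomorphism of $\PP$, then $h\circ u$ defines a new cover
$hC$. Up to $\Aut G$, the topological types are the orbits of this action.
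A cancellation argument shows that homeomorphisms isotopic to the identity
have the same orbits. Now an isotopy $h_t$ fixing $0,1,\infty$ moves the
branch points of $C$ along a path in $\M$. Lift this path to the base of
\emph{any} family, starting at a fibre $C$. The fibre at the other end is
$h_1C$, simply because homotopic maps pull a covering back to isomorphic
coverings. It follows that the fibres of any family fill out exactly one
topological type.

We therefore define the collection to consist of all the families through a
given cover. Passing to another cover of the same type just moves the base
point and renames the branch points, so the collection depends only on the
type. Its order structure is read off from a single subgroup of
$\pi_1(\mathsf{M}_{0,n+1})$, the stabilizer of the monodromy of $C$.
\end{say}

\begin{say}
The ingredients are classical, and what we contribute is an arrangement in
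which few of them are needed. The construction of families by extending the
monodromy across the split sequence \eqref{split} goes back to Fried and
V\"olklein \cite{F77,FV}. We take it from \cite{GT}, together with the
ordering of the extensions and the idea of passing to a stabilizer of
finite index. The cancellation argument in Section \ref{sec:artin} is
Artin's \cite{A}; see also \cite[Theorem 1.9]{B}. Dragging a cover along a
motion of its branch points is a standard device since Hurwitz; see
\cite[\S1.3.2]{F25}. The link between topological equivalence and
components of Hurwitz spaces is also known; see \cite[Chapter 5]{LZ} and
\cite[Corollary 2.7]{Ko}. Kanev \cite{Ka} constructs universal families by
means of fundamental groups, for pointed covers and for centerless groups.

The proof in \cite{GT} relies on the Dehn--Nielsen--Baer theorem, the
Birman exact sequence, the isotopy extension theorem, Ehresmann's theorem
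and the formulas for the action of the pure braid generators. None of these
is quoted here. The cases of the first and third that we need are proved
directly, and the others play no role. The comparison of towers of
coverings in \cite[Sections 6--8]{GT} also disappears. Like \cite{GT}, we
quote Riemann's existence theorem in higher dimension (Theorem \ref{RET}).
It serves only to make algebraic the coverings that we construct
topologically.
\end{say}

\begin{say}\label{notation}
Sections \ref{sec:conf} and \ref{sec:artin} supply the isotopies, and
Section \ref{sec:types} classifies the topological types. Section
\ref{sec:families} proves the properties that every family has. The
collection is built in Section \ref{sec:collection}, and Section
\ref{sec:choices} shows that it depends only on the type. Section
\ref{sec:special} treats centerless and abelian groups.

To state the result, let
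$\Gamma_n=\langle\gamma_1,\dots,\gamma_n\mid\gamma_1\cdots\gamma_n=1\rangle$.
Let $\DD$ be the set of \emph{data}, that is, of epimorphisms
$\theta:\Gamma_n\to G$ with $\theta(\gamma_i)\ne1$ for all $i$. Let
$\Aut^*\Gamma_n$ be the group of automorphisms that send each $\gamma_i$ to
a conjugate of some $\gamma_j$, and put
$\Out^*\Gamma_n=\Aut^*\Gamma_n/\Inn\Gamma_n$. The group
$\Aut G\times\Aut^*\Gamma_n$ acts on data by
$\theta\mapsto\eta\theta\nu^{-1}$. Since $\Inn\Gamma_n$ acts trivially on
$\DD/\Aut G$, the orbit set is also written
$\DD/(\Aut G\times\Out^*\Gamma_n)$.
\end{say}

\begin{teo}[Ghigi--Tamborini]\label{main}\leavevmode
\begin{enumerate}
\item The topological types of $G$-curves correspond bijectively to the
elements of $\DD/(\Aut G\times\Out^*\Gamma_n)$. The type of $\theta$ has
genus $g$ given by
$2g-2=|G|\bigl(n-2-\sum_i1/\operatorname{ord}\theta(\gamma_i)\bigr)$.
\item To each type one can attach a non-empty ordered set $(\I,\ge)$ and
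algebraic families $\pi_a:\cc_a\to Y_a$, $a\in\I$, of $G$-curves of genus
$g$, such that:
\begin{enumerate}
\item all fibres of $\pi_a$ are of the given type;
\item each $G$-curve of that type is $G$-isomorphic to at least one fibre
of $\pi_a$, and to only finitely many;
\item $Y_a$ is a connected finite \'etale cover of $\M$;
\item $\I$ is directed;
\item for $a\ge b$ there is a finite \'etale morphism $v_{ab}:Y_a\to Y_b$
with $\cc_a\cong v_{ab}^*\cc_b$;
\item the image of $Y_a$ in the moduli space of curves is independent
of $a$;
\item $\I$ has a minimum if $Z(G)=\{1\}$;
\item $Y_a=\M$ for some $a$ if $G$ is abelian.
\end{enumerate}
\item Up to equivalence (Definition \ref{equiv}), this collection of
families depends only on the type.
\end{enumerate}
\end{teo}

Part (1) is proved in Theorem \ref{types}. Items (c) and (e) are in
Proposition \ref{algebraic}, and (a), (b), (f) in Theorem \ref{fibres}.
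Theorem \ref{directed} gives (d) and $\I\neq\emptyset$. Part (3) is Theorem
\ref{independence}, and (g), (h) are Theorems \ref{centerless} and
\ref{abelian}.

\begin{say}
In the numbering of the arXiv version of \cite{GT}, this is Theorem 1.4
together with its precise forms, Theorems 7.8, 8.2 and 8.6. Item (b) is
stated as in their Theorem 8.6. The definition of $\Aut^*\Gamma_n$ in
\cite{GT} includes a condition on $H^2(\Gamma_n,\Z)$, which holds
automatically because $\Gamma_n$ is free. Our collection is the full
collection of \cite{GT}, as we check in \ref{same}.
\end{say}

\section{Configurations and isotopies}\label{sec:conf}

\begin{say}
We regard $\M$ as the affine variety of tuples $X=(x_1,\dots,x_n)$ of
distinct points of $\PP$ with $(x_{n-2},x_{n-1},x_n)=(0,1,\infty)$. The
letter $X$ also denotes the underlying set. Put
\[
U=\mathsf{M}_{0,n+1}=\{(z,X)\in\PP\times\M:z\notin X\},\qquad p(z,X)=X .
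\]
An \emph{isotopy} is a continuous family $(h_t)_{t\in[0,1]}$ of
homeomorphisms of $\PP$ with $h_0=\id$. It is \emph{normalized} if every
$h_t$ fixes $0$, $1$ and $\infty$. The end points $h_1$ of all isotopies
form a group $\HH$ of orientation preserving homeomorphisms.
\end{say}

\begin{lemma}\label{move}\leavevmode
\begin{enumerate}
\item $\HH$ acts transitively on the subsets of $\PP$ with $n$ elements.
\item Each $X\in\M$ has a convex neighbourhood in $\M$ such that every
segment in it starting at $X$ has the form $t\mapsto h_t(X)$ for a
normalized isotopy.
\item The map $p:U\to\M$ is a fibre bundle with a continuous section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_k)$ be a tuple of distinct points of $\C$, and let
$r=\min_{i\ne j}|x_i-x_j|$. For $x'$ in the convex open set
$V=\{x'\in\C^k:\sum_i|x_i'-x_i|<r\}$ define
\[
h_{x'}(z)=z+\sum_{i=1}^k(x_i'-x_i)\max\Bigl\{0,\,1-\frac{|z-x_i|}{r}\Bigr\},
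\qquad h_{x'}(\infty)=\infty .
\]
Then $h_x=\id$ and $h_{x'}(x_i)=x_i'$. On $\C$ the map $h_{x'}$ is the
identity plus a contraction, so it is bijective. It is the identity outside
a fixed disc. Hence $(z,x')\mapsto(h_{x'}(z),x')$ is a proper continuous
bijection of $\PP\times V$, and so a homeomorphism. Restricting to a
segment from $x$ gives an isotopy.

Take $k=n$. The orbits of $\HH$ meet the connected space of configurations
of $n$ points of $\C$ in open sets, so this space lies in one orbit. Any
other configuration can be rotated into $\C$. This proves (1). Taking
$k=n-1$ and $x'_{n-2}=x_{n-2}=0$, $x'_{n-1}=x_{n-1}=1$ gives (2) and
trivializes $p$ near $X$. A section is
$X\mapsto(1+|x_1|+\dots+|x_{n-1}|,X)$.
\end{proof}

\begin{say}
For $(x_0,X)\in U$ put $N=\pi_1(\PP-X,x_0)$, $K=\pi_1(U,(x_0,X))$ and
$H=\pi_1(\M,X)$. By (3) and the connectedness of the fibre, the homotopy
sequence of $p$ gives the split exact sequence of Fadell and Neuwirth
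\cite{FN}:
\begin{equation}\label{split}
1\longrightarrow N\longrightarrow K\xrightarrow{\ p_*\ }H\longrightarrow1 .
\end{equation}
\end{say}

\section{Artin's theorem on the sphere}\label{sec:artin}

\begin{say}\label{twists}
A \emph{meridian} of a punctured sphere is a loop that follows a path to a
small circle about a puncture, runs once counterclockwise around it, and
returns along the same path. Let $B=\{1,\dots,n\}\subset\PP$. We identify
$\Gamma_n$ with $\pi_1(\PP-B,\sqrt{-1})$ by taking for $\gamma_j$ the
meridian of $j$ whose path lies in the upper half plane.

For $1\le i<n$, the \emph{half twist} rotates the disc
$|z-i-\frac12|\le\frac12$ by $\pi$, is the identity for
$|z-i-\frac12|\ge1$, and interpolates the angle linearly in between. It
preserves $B$, and scaling the angle shows that it lies in $\HH$. It takes
$\gamma_{i+1}$ to $\gamma_i$, and it fixes $\gamma_i\gamma_{i+1}$ and the
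remaining generators. So it induces the automorphism
\[
\sigma_i:\quad\gamma_i\mapsto\gamma_i\gamma_{i+1}\gamma_i^{-1},\qquad
\gamma_{i+1}\mapsto\gamma_i,\qquad\gamma_j\mapsto\gamma_j\quad(j\ne i,i+1).
\]
\end{say}

\begin{prop}\label{artin}
The group $\Aut^*\Gamma_n$ is generated by the $\sigma_i$ and the inner
automorphisms. Hence each $\nu\in\Aut^*\Gamma_n$ is induced, up to an inner
automorphism, by some $h\in\HH$ with $h(B)=B$.
\end{prop}

\begin{proof}
Put $t_j=\nu(\gamma_j)$. Replacing $\nu$ by $\nu\sigma_i$ or by
$\nu\sigma_i^{-1}$ replaces the pair $(t_i,t_{i+1})$ by
\begin{equation}\label{moves}
(t_it_{i+1}t_i^{-1},\,t_i)\qquad\text{or by}\qquad
(t_{i+1},\,t_{i+1}^{-1}t_it_{i+1}).
\end{equation}
The $\gamma_j$ are distinct in the abelianization, so $\nu$ permutes their
$n$ conjugacy classes. After some moves \eqref{moves} and an inner
automorphism we may therefore assume $t_n=\gamma_n$. Put $m=n-1$. In the
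free group on $\gamma_1,\dots,\gamma_m$ we then have
$t_1\cdots t_m=\gamma_1\cdots\gamma_m$. For $j\le m$ we can write $t_j$ as
a reduced word $w_ja_jw_j^{-1}$ with $a_j\in\{\gamma_1,\dots,\gamma_m\}$.
Using the moves with $i<m$, make the total length $\sum_j|w_j|$ as small as
possible.

Let $v_i$ be the reduced form of $w_i^{-1}w_{i+1}$, so that
\begin{equation}\label{word}
\gamma_1\cdots\gamma_m=w_1\,a_1\,v_1\,a_2\cdots v_{m-1}\,a_m\,w_m^{-1}.
\end{equation}
We claim that the word on the right is reduced. The $a_j$ are positive
letters, so they cannot cancel each other, and only two cases have to be
excluded.
\begin{itemize}
\item Some $v_i$ begins with $a_i^{-1}$. As $w_i^{-1}$ does not begin with
this letter, it cancels completely in $w_i^{-1}w_{i+1}$. So $w_{i+1}$ is a
reduced word $w_ia_i^{-1}w$. Then $t_iw_{i+1}=w_iw$ is shorter than
$w_{i+1}$, and the first move lowers the total length.
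\item Some $v_i$ ends with $a_{i+1}^{-1}$. In the same way $w_i$ is a
reduced word $w_{i+1}a_{i+1}w$. Then $t_{i+1}^{-1}w_i=w_{i+1}w$ is shorter
than $w_i$, and the second move lowers the total length.
\end{itemize}
This proves the claim. Comparing the two sides of \eqref{word} gives
$w_1=v_1=\dots=v_{m-1}=1$ and $a_j=\gamma_j$. Thus all $w_j$ are trivial
and $\nu=\id$.
\end{proof}

\section{Covers and their topological types}\label{sec:types}

\begin{say}\label{covers}
A \emph{$G$-covering} is an unramified principal $G$-bundle. Over a
connected manifold, $G$-coverings are classified by their monodromy, a
homomorphism $\pi_1\to G$ taken up to conjugation. The connected ones are
those with surjective monodromy.

A \emph{cover} is a $G$-curve $C$ together with a quotient map
$u:C\to\PP$. For covers, $C\cong C'$ means that there is an equivariant
isomorphism over $\PP$. If $X$ is the branch set, we write
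$C^*=u^{-1}(\PP-X)$. By the classical Riemann existence theorem, $C\mapsto
C^*$ identifies covers branched at $X$ with connected $G$-coverings of
$\PP-X$ whose monodromy is non-trivial on every meridian.

Let $h$ be an orientation preserving homeomorphism of $\PP$. Composing the
projection with $h$ turns a $G$-covering $W$ of $\PP-X$ into a $G$-covering
$hW$ of $\PP-h(X)$. Define the cover $hC$ by $(hC)^*=hC^*$. The points
added in the completion are the ends of $C^*$, so the identity of $C^*$
extends to a topological equivalence $C\to hC$. This is holomorphic if $h$
is a M\"obius transformation. For $\eta\in\Aut G$, let $\eta C$ be $C$ with
the action precomposed by $\eta^{-1}$. These two operations commute. If $C$
has monodromy $f$, then $\eta hC$ has monodromy $\eta fh_*^{-1}$.

Conversely, a topological equivalence descends to an orientation preserving
homeomorphism of the quotients, which matches the branch sets. Therefore
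\begin{equation}\label{orbit}
C\text{ and }C'\text{ have the same type}\iff
C'\cong\eta hC\text{ for some }\eta\text{ and }h ,
\end{equation}
and $C$, $C'$ are $G$-isomorphic exactly when $h$ can be taken to be
M\"obius. For a datum $\theta$, let $C_\theta$ be the cover branched at $B$
with monodromy $\theta$.
\end{say}

\begin{teo}\label{types}\leavevmode
\begin{enumerate}
\item The map $\theta\mapsto C_\theta$ induces the bijection of Theorem
\ref{main}(1).
\item If two covers $C$, $C'$ have the same type, there is a normalized
isotopy $(h_t)$ such that $h_1C$ is $G$-isomorphic to $C'$.
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{move}(1), every cover lies in the $\HH$-orbit of some
$C_\theta$. If $\theta'=\eta\theta\nu^{-1}$, Proposition \ref{artin} gives
$h\in\HH$ with $C_{\theta'}\cong\eta hC_\theta$. Conversely, suppose that
$C_\theta$ and $C_{\theta'}$ have the same type. The homeomorphism $h$ in
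\eqref{orbit} preserves $B$ and the orientation, so it permutes the
conjugacy classes of meridians. Hence $h_*$, defined up to an inner
automorphism, lies in $\Aut^*\Gamma_n$, and $\theta$, $\theta'$ are in the
same orbit. The genus formula is that of Riemann--Hurwitz. This proves (1).

The same three steps show that covers $C$, $C'$ of the same type satisfy
$C'\cong\eta k_1C$ for some $\eta$ and some isotopy $(k_t)$. Let $m_t$ be
the M\"obius transformation that agrees with $k_t$ at $0,1,\infty$. Then
$h_t=m_t^{-1}k_t$ is a normalized isotopy and $C'\cong\eta m_1h_1C$. This
proves (2).
\end{proof}

\begin{say}\label{basis}
The choice of $B$ and of its meridians does not affect the bijection.
Indeed, let $\chi:\Gamma_n\to\pi_1(\PP-X)$ be any isomorphism that takes
the $\gamma_i$ to meridians, and choose $h\in\HH$ with $h(X)=B$. Then
$\nu=h_*\chi$ lies in $\Aut^*\Gamma_n$, and $h$ carries the cover with
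monodromy $\theta\chi^{-1}$ to $C_{\theta\nu^{-1}}$.
\end{say}

\section{Families of \texorpdfstring{$G$}{G}-curves}\label{sec:families}

For a connected finite covering $q:Y\to\M$ put
\[
U_Y=\{(z,y)\in\PP\times Y:z\notin q(y)\}.
\]
A $G$-covering $W\to U_Y$ restricts, for each $y\in Y$, to a $G$-covering
$W_y$ of $\PP-q(y)$.

\begin{defin}
The pair $(Y,W)$ is a \emph{family} if $W_y\cong C^*$ for some $y\in Y$ and
some cover $C$ with branch set $q(y)$.
\end{defin}

\begin{lemma}\label{transport}
Let $(Y,W)$ be a family, $y\in Y$ and $X=q(y)$. Let $(h_t)$ be a normalized
isotopy, and let $y_t$ be the lift of the path $h_t(X)$ with $y_0=y$. Then
$W_{y_1}\cong h_1W_y$.
\end{lemma}

\begin{proof}
The maps $j_t:\PP-X\to U_Y$, $j_t(z)=(h_t(z),y_t)$, form a homotopy. Hence
$W_y=j_0^*W\cong j_1^*W=h_1^{-1}W_{y_1}$.
\end{proof}

\begin{say}\label{oneorbit}
Call $y,y'\in Y$ equivalent if $W_{y'}\cong hW_y$ for some $h\in\HH$. By
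Lemmas \ref{move}(2) and \ref{transport} the equivalence classes are open,
so there is only one. Thus every $W_y$ is the unramified part of a cover
$\cc_y$ with branch set $q(y)$, and all these covers have the same type. To
assemble them into an algebraic family we use the following result
\cite[Exp.~XII, Th\'eor\`eme 5.1]{SGA}.
\end{say}

\begin{teo}[Riemann's existence theorem]\label{RET}
For a complex algebraic variety $T$, passing to complex points is an
equivalence from the category of finite \'etale covers of $T$ to the
category of finite topological coverings of $T(\C)$.
\end{teo}

\begin{prop}\label{algebraic}
Let $(Y,W)$ be a family. Then $Y$ is a finite \'etale cover of $\M$, and
the $\cc_y$ are the fibres of a smooth projective morphism $\pi:\cc\to Y$
with an algebraic action of $G$. If $(Y',W')$ is another family and
$v:Y'\to Y$ is a continuous map over $\M$ with $W'\cong v^*W$, then $v$ is
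finite \'etale and $\cc'\cong v^*\cc$ equivariantly.
\end{prop}

\begin{proof}
By Theorem \ref{RET}, the maps $Y\to\M$ and $W\to U_Y$ are finite \'etale
and $G$ acts algebraically on $W$. The variety $W$ is smooth and connected.
Let $\cc$ be the normalization of $\PP\times Y$ in its function field. It
carries an action of $G$ and contains $W$ as the inverse image of $U_Y$. It
is finite over $\PP\times Y$, hence projective over the affine variety $Y$.

The complement of $U_Y$ in $\PP\times Y$ is a disjoint union of $n$
sections. Near a point of one of them choose analytic coordinates
$(t,y)\in\Delta\times V$ in which the section is $t=0$. Here $\Delta$ is
the unit disc and $V$ is a ball in $Y$. As
$\pi_1(\Delta^*\times V)=\Z$, each component of $W$ over
$\Delta^*\times V$ has the form $(s,y)\mapsto(s^e,y)$ with $s\in\Delta^*$.
Allowing $s=0$ extends $W$ to a manifold that is finite over
$\Delta\times V$.

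The analytic space of $\cc$ is also normal and finite over
$\Delta\times V$ \cite[Exp.~XII, \S\S2--3]{SGA}. By the theorem on
removable singularities, the structure sheaves of these two extensions have
the same direct image on $\Delta\times V$: the holomorphic functions on $W$
that are locally bounded over $\Delta\times V$. So the two extensions
coincide. Thus $(s,y)$ are local coordinates on $\cc$, and $\pi(s,y)=y$.
Hence $\pi$ is smooth and its fibre over $y$ is the completion $\cc_y$ of
$W_y$.

Finally, $v$ and the isomorphism $W'\cong v^*W$ are algebraic by Theorem
\ref{RET}, and a morphism of connected finite \'etale covers is finite
\'etale. The variety $v^*\cc$ is smooth, finite over $\PP\times Y'$, and
contains $W'$ as a dense open set. So it is the normalization $\cc'$.
\end{proof}

\begin{teo}\label{fibres}
Let $(Y,W)$ be a family. All its fibres have the same topological type.
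Each $G$-curve of that type is $G$-isomorphic to at least one fibre and to
at most $n!\deg q$ fibres. In particular the moduli image of the family
depends only on the type.
\end{teo}

\begin{proof}
The first assertion is in \ref{oneorbit}. Let $C'$ be a cover of the same
type as a fibre $\cc_y$. By Theorem \ref{types}(2) there is a normalized
isotopy such that $C'$ is $G$-isomorphic to $h_1\cc_y$. By Lemma
\ref{transport} this is the fibre $\cc_{y_1}$.

If a fibre $\cc_{y'}$ is $G$-isomorphic to $C'$, then $q(y')$ is obtained
by ordering the branch points of $C'$ and applying the M\"obius
transformation that sends the last three to $0,1,\infty$. This leaves at
most $n!$ values for $q(y')$. The moduli image is the set of classes of
curves that admit an action of the given type.
\end{proof}

\section{Construction of the collection}\label{sec:collection}

A \emph{labelled cover} is a cover $C$ with an ordering $X$ of its branch
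points such that $X\in\M$. Every topological type contains one.

\begin{defin}
For a labelled cover $(C,X)$, consider all triples $a=(Y_a,W_a,y_a)$, where
$(Y_a,W_a)$ is a family and $y_a\in Y_a$ is a point over $X$ at which the
fibre is $\cong C$. Write $a\ge b$ if there is a map
$v_{ab}:(Y_a,y_a)\to(Y_b,y_b)$ of pointed coverings of $\M$ with
$W_a\cong v_{ab}^*W_b$. We let $\I(C)$ be the ordered set of these triples
up to isomorphism.
\end{defin}

The map $v_{ab}$ is unique when it exists. By Section \ref{sec:families},
the algebraic families $\pi_a:\cc_a\to Y_a$ with $a\in\I(C)$ have
properties (a), (b), (c), (e) and (f) of Theorem \ref{main}.

\begin{say}
Choose $x_0\notin X$, and let $f:N\to G$ be the monodromy of $C$, with the
notation of \eqref{split}. The group $K$ acts by conjugation on $N$, hence
on the finite set $\operatorname{Hom}(N,G)$. So the stabilizer of $f$,
\[
S=\{k\in K:f(k\gamma k^{-1})=f(\gamma)\text{ for all }\gamma\in N\},
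\]
has finite index in $K$. It contains $\ker f$ as a normal subgroup.
\end{say}

\begin{prop}\label{dictionary}
The following ordered sets are isomorphic:
\begin{enumerate}
\item $\I(C)$;
\item the set of homomorphisms $\varphi:K'\to G$ with $\varphi|_N=f$, where
$K'\supset N$ is a subgroup of finite index of $K$, and $\varphi\ge\psi$
means that $\varphi$ is a restriction of $\psi$;
\item the set of subgroups $L\subset S$ of finite index with
$L\cap N=\ker f$, ordered by reverse inclusion.
\end{enumerate}
If $a$ corresponds to $\varphi:K'\to G$, then $Y_a\to\M$ has degree
$[K:K']$.
\end{prop}

\begin{proof}
Connected pointed finite coverings $(Y,y)\to(\M,X)$ correspond to subgroups
$H'\subset H$ of finite index, and so to the subgroups $K'=p_*^{-1}(H')$.
The covering $U_Y\to U$ is connected, since $Y$ and the fibres of
$U_Y\to Y$ are. A loop in $U$ lifts to a loop at $(x_0,y)$ exactly when its
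projection lifts to a loop at $y$. Hence $\pi_1(U_Y,(x_0,y))=K'$.

A $G$-covering $W$ of $U_Y$ with $W_y\cong C^*$ is thus a conjugacy class
of homomorphisms $K'\to G$ that contains an extension of $f$. It contains
only one, because an element of $G$ that centralizes the image of $f$ is
central. Pull-back corresponds to restriction. This identifies (1)
with (2).

Given $\varphi$ as in (2), put $L=\ker\varphi$. Clearly $L$ belongs to (3).
Since $f$ is onto, we have $K'=NL$ and
\begin{equation}\label{phi}
\varphi(\gamma l)=f(\gamma)\qquad(\gamma\in N,\ l\in L).
\end{equation}
Conversely, for $L$ as in (3), formula \eqref{phi} is well defined on $NL$
and has kernel $L$, because $L\cap N=\ker f$. It is a homomorphism because
$\gamma l\gamma'l'=\gamma(l\gamma'l^{-1})ll'$ and $l\in S$. By \eqref{phi},
inclusion of kernels corresponds to restriction.
\end{proof}

\begin{teo}\label{directed}
The set $\I(C)$ is non-empty and directed.
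\end{teo}

\begin{proof}
Use description (3), which is closed under finite intersections. It remains
to exhibit one element. Since \eqref{split} splits, $N$ has a complement
$H_0$ in $K$. The subgroup $L=(\ker f)(S\cap H_0)$ of $S$ meets $N$ in
$\ker f$, and its index in $K$ is $|G|\,[H_0:S\cap H_0]<\infty$.
\end{proof}

\begin{say}\label{same}
If $C$ has monodromy $\theta\chi^{-1}$ as in \ref{basis}, description (2)
is the index set of \cite[Section 7]{GT}. The family attached there to
$\varphi$ is the normal finite extension of the same covering $W$. So the
two collections agree.
\end{say}

\section{Dependence on the choices}\label{sec:choices}

The only choice in the definition of $\I(C)$ is the labelled cover. We use
the notion of equivalence of \cite[Definition 8.1]{GT}.

\begin{defin}\label{equiv}
Two collections are \emph{equivalent} if there are an order isomorphism
$a\mapsto\bar a$ of their index sets and isomorphisms
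$w_a:Y_a\to Y_{\bar a}$ such that $\cc_a\cong w_a^*\cc_{\bar a}$, and
$w_bv_{ab}=v_{\bar a\bar b}w_a$ whenever $a\ge b$.
\end{defin}

\begin{teo}\label{independence}
Labelled covers $(C,X)$ and $(C',X')$ of the same type give equivalent
collections. The isomorphisms of families can be chosen equivariant up to
an automorphism of $G$.
\end{teo}

\begin{proof}
By Theorem \ref{types}(2) it suffices to treat two cases. In both, the
varieties $\cc_a$, $Y_a$ and the maps $\pi_a$, $v_{ab}$ do not change, and
we take $w_a=\id$.

First let $(C',X')=(h_1C,h_1(X))$ for a normalized isotopy. Define $\bar a$
by moving $y_a$ along the lift of the path $h_t(X)$. By Lemma
\ref{transport}, $\bar a\in\I(C')$. The isotopy $h_{1-t}h_1^{-1}$ gives the
inverse map. The order is preserved because $v_{ab}$ takes lifts to lifts.

Next let $C'\cong\eta mC$ with $m$ a M\"obius transformation. Then
$X'=(m(x_{\sigma(i)}))_i$ for a permutation $\sigma$. For
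$T=(t_1,\dots,t_n)\in\M$, let $m_T$ be the M\"obius transformation that
sends $t_{\sigma(n-2)},t_{\sigma(n-1)},t_{\sigma(n)}$ to $0,1,\infty$, and
put $\tau(T)=(m_T(t_{\sigma(i)}))_i$. Then $m_T$ depends algebraically on
$T$, the map $\tau$ is an automorphism of $\M$, and $m_X=m$, $\tau(X)=X'$.
Define $\bar a$ by composing $q:Y_a\to\M$ with $\tau$, composing
$W_a\to\PP\times Y_a$ with the automorphism
$(z,y)\mapsto(m_{q(y)}(z),y)$, and twisting the action by $\eta$. The fibre
at $y_a$ becomes $\eta mC$, so $\bar a\in\I(C')$. This operation commutes
with pull-back, and $\sigma^{-1}$, $\eta^{-1}$ give its inverse.
\end{proof}

\section{Centerless groups and abelian groups}\label{sec:special}

\begin{teo}\label{centerless}
If $Z(G)=\{1\}$, then $\I(C)$ has a minimum. Up to isomorphism, the
corresponding family depends only on the type of $C$.
\end{teo}

\begin{proof}
We have $S\cap N=f^{-1}(Z(G))=\ker f$. So $S$ itself belongs to the set (3)
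of Proposition \ref{dictionary}, and it contains every other member. The
order isomorphism of Theorem \ref{independence} preserves the minimum.
\end{proof}

\begin{teo}\label{abelian}
If $G$ is abelian, then $Y_a=\M$ for some $a\in\I(C)$.
\end{teo}

\begin{proof}
For $1\le i<n$, the function $z-x_i:U\to\C^*$ induces a winding number
$\omega_i:K\to\Z$. Choose meridians $\mu_1,\dots,\mu_{n-1}$ of
$x_1,\dots,x_{n-1}$ that generate $N$. Then $\omega_i(\mu_j)=\delta_{ij}$.
Since $G$ is abelian,
\[
\varphi(k)=\prod_{i=1}^{n-1}f(\mu_i)^{\omega_i(k)}
\]
is a homomorphism on all of $K$, and it extends $f$. By Proposition
\ref{dictionary}, the base of the corresponding family has degree $1$ over
$\M$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
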